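# Instability of the O(4)⊗O(3) fixed point for spin-density-wave order in cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the basis of resummed five- and six-loop series, the onset of collinear spin-density-wave order in cuprate superconductors has been attributed to a fixed point with emergent O(4)⊗O(3) symmetry and $\eta=0.15(10)$. We examine its stability without perturbation theory. A correlation inequality shows that, of the two quartic perturbations that break O(4), the spin-4 one is at least as relevant as the other, contrary to the perturbative central values. Two exact sum rules then bound the dimension of the nematic operator by $113/96+5\eta/4$ for $\eta\le1/4$. This is below $3/2$, so throughout the quoted range of $\eta$ an arbitrarily weak coupling to strain destabilizes the fixed point. For a rigid lattice we prove, in the local potential approximation and with no expansion in the fields, that every collinear fixed point has a relevant perturbation of O(4) spin 4.

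## I. INTRODUCTION

In La$_{2-\delta}$Sr$_\delta$CuO$_4$, spin-density-wave (SDW) order disappears inside the superconducting phase as the doping increases, and neutron scattering points to a nearby quantum critical point [1]. The order parameter consists of two complex three-component amplitudes $\Phi_1,\Phi_2$, one for each ordering wavevector. For equal SDW velocities the Hamiltonian density in $d=2+1$ is [2]

$$
\begin{aligned}
\mathcal H={}&\sum_{\alpha=1,2}\Big[|\partial\Phi_\alpha|^2+r|\Phi_\alpha|^2+\frac{u_1}{2}|\Phi_\alpha|^4+\frac{u_2}{2}|\Phi_\alpha^2|^2\Big]\\
&+w_1|\Phi_1|^2|\Phi_2|^2+w_2|\Phi_1\cdot\Phi_2|^2+w_3|\Phi_1^*\cdot\Phi_2|^2 .
\end{aligned}\tag{1.1}
$$

Collect the real and imaginary parts of the amplitudes in a $4\times3$ matrix $\phi_{ai}$. For $w_1=u_1-u_2$ and $w_2=w_3=u_2$ the symmetry is O(4)⊗O(3), and the quartic term becomes

$$
\frac{g_1}{4!}({\rm tr}\,\phi^T\phi)^2+\frac{g_2}{4!}\big[{\rm tr}(\phi^T\phi)^2-({\rm tr}\,\phi^T\phi)^2\big].\tag{1.2}
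$$

The order is collinear for $g_2<0<g_1$.

De Prato, Pelissetto, and Vicari [3] found a fixed point (FP) with $g_2<0$ by resumming series in the massive zero-momentum (MZM) and $3d$-$\overline{\rm MS}$ schemes. They proposed that it governs the transition, with $\nu=0.9(2)$ and $\eta=0.15(10)$. This requires two O(4)-breaking perturbations contained in (1.1) to be irrelevant. Both are O(3) singlets. The first has O(4) spin 4 and renormalization-group (RG) dimension $Y_1$. The second has Young diagram $[2,2]$ and RG dimension $Y_2$. The estimates of Ref. [3] are

$$
\begin{array}{lll}
Y_1=-1.5(1.2),\quad&Y_2=-0.42(10)\quad&(\text{MZM}),\\
Y_1=-0.8(1.5),&Y_2=-0.1(2)&(3d\text{-}\overline{\rm MS}).
\end{array}\tag{1.3}
$$

We label the operators bilinear in $\phi$ by SS, TS, ST, TT, and AA. The letters stand for singlet, traceless symmetric, and antisymmetric, and the first letter refers to O(4). The Ising-nematic order parameter $|\Phi_1|^2-|\Phi_2|^2$ is a component of TS. Pelissetto, Sachdev, and Vicari [4] estimated its dimension as $\Delta_{TS}=1.05(18)$ and $1.10(27)$ in the same two schemes. They concluded that the FP probably also survives the coupling to nodal quasiparticles.

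Later work on FPs of this type has concentrated on O($N$)⊗O(2) models, where the fixed-dimension resummations have been questioned [5,6]. For O(4)⊗O(3), the only nonperturbative information we know of comes from general bootstrap bounds [7]. In particular, a U(1)-charged scalar of dimension below 1.08 has a relevant doubly charged scalar in its product with itself. Hence $Y_1<0$ requires $\Delta_{TS}>1.08$. The estimates of Ref. [4] are not precise enough to test this condition.

Here we obtain three nonperturbative results.

**(i)** At any critical point of the lattice model with $g_2<0$, the largest RG dimension among operators whose O(4) Young diagram has four boxes is $Y_1$. In particular,

$$
Y_1\ge Y_2 .\tag{1.4}
$$

**(ii)** If this critical point is conformally invariant and $\eta\le1/4$, then

$$
\Delta_{TS}\le\frac{113}{96}+\frac{5\eta}{4}<\frac32 .\tag{1.5}
$$

The coupling to strain, which is present in any crystal and was not included in Refs. [3,4], is therefore relevant.

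**(iii)** In the local potential approximation (LPA), every collinear FP has a relevant perturbation of O(4) spin 4. Combined with (i), this gives $Y_1>0$ at this level of approximation, even on a rigid lattice.

Results (i) and (ii) involve no approximation, while (iii) is proved only within the LPA.

Section II derives the correlation inequalities. Section III contains the sum rules, the bound (1.5), and its consequence for a compressible crystal. The rigid lattice is treated in Sec. IV, and Sec. V gives our conclusions. Two appendices supply the details for Sec. IV.

## II. CORRELATION INEQUALITIES

We use an expansion with positive terms, as in the proof of the first Griffiths inequality [8]. Positivity has been used in a similar spirit to order hadron masses [9] and to bound operator dimensions in O($N$) models [10].

On a finite cubic lattice, model (1.2) reads

$$
H=-J\sum_{\langle xy\rangle}{\rm tr}\,\phi_x^T\phi_y+\sum_x\big[U({\rm tr}\,\phi_x^T\phi_x)-\lambda\,{\rm tr}(\phi_x^T\phi_x)^2\big].\tag{2.1}
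$$

Here $J>0$, $\lambda=-g_2/4!>0$, and $U(s)=r's+(g_1-g_2)s^2/4!$. Expand $e^{-H}$ in powers of $J$ and $\lambda$. The expansion converges absolutely under the integral, because ${\rm tr}(\phi^T\phi)^2\le({\rm tr}\,\phi^T\phi)^2$ and $g_1>0$.

The remaining single-site weight $e^{-U}$ is O(12) invariant. Its odd moments vanish. Each even moment is a positive constant times a sum over pairings of the fields, with a factor $\delta_{ab}\delta_{ij}$ for each pair. Summing over internal indices gives a factor 4 for each closed O(4) line and a factor 3 for each closed O(3) line. Therefore

$$
\langle\phi_{a_1i_1}(x_1)\cdots\phi_{a_ni_n}(x_n)\rangle=\sum_{\pi,\pi'}W(\pi,\pi')\,\delta_\pi(a)\,\delta_{\pi'}(i),\qquad W\ge0 .\tag{2.2}
$$

Here $\pi$ and $\pi'$ are pairings of the $n$ fields, and $\delta_\pi$ is the corresponding product of Kronecker symbols.

Consider a local operator whose O(4) Young diagram has an even number $k$ of boxes. It is a finite sum of terms $M$, each a product of an even number of fields at nearby sites. In each term, $k$ of the O(4) indices are contracted with a traceless tensor and the others are contracted in pairs. The O(3) indices are contracted with an arbitrary tensor.

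We associate with $M$ an operator $\widetilde M$ by making two changes. We replace the traceless tensor by $z_{a_1}\cdots z_{a_k}$, with $z=(1,i,0,0)/\sqrt2$, and we contract the O(3) indices in pairs in any fixed way. Then $\widetilde M$ is an O(3) singlet of O(4) spin $k$.

Insert (2.2) in $\langle M(x)M'(0)^*\rangle$ and in $\langle\widetilde M(x)\widetilde M'(0)^*\rangle$. Suppose that $\pi$ connects two of the $k$ indices of the same operator, directly or through the internal contractions. It then contributes to neither function, since both tensors are traceless.

Every other $\pi$ connects the $k$ indices at $x$ to the $k$ indices at the origin. Its contribution to the second function is $W$ times powers of 4 and 3, and so is at least $W$. Its contribution to the first has modulus at most $CW$, with $C$ independent of $x$ and of the volume. Hence

$$
|\langle M(x)M'(0)^*\rangle|\le C\,\langle\widetilde M(x)\widetilde M'(0)^*\rangle .\tag{2.3}
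$$

All terms on the right are nonnegative, so we may also sum $\widetilde M$ and $\widetilde M'$ over their images under the cubic group.

At criticality, let $\Delta$ be the smallest dimension of any operator with $k$ boxes. By (2.3), $\Delta$ is also attained by a cubic-invariant O(3) singlet of O(4) spin $k$. Such an operator has spatial spin 0 or at least 4. Unitarity excludes the second case when $\Delta<5$, which covers all uses below. Thus the leading operator can be taken to be a scalar.

For $k=4$ this is result (i). For $k=2$ it gives

$$
\Delta_{TS}\le\Delta_{TT},\qquad\Delta_{TS}\le\Delta_{AA}.\tag{2.4}
$$

As a check, the one-loop terms of the $\overline{\rm MS}$ series in Ref. [3] give $Y_1-Y_2=-12u_2$, which is positive in the collinear region. The resummed central values (1.3) have the opposite order in both schemes, although the errors on $Y_1$ are large enough to allow (1.4). Stability against O(4) breaking is therefore decided by $Y_1$ alone, the exponent that the series determine worst.

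## III. THE NEMATIC EXPONENT

### A. Sum rules

We use the standard identification of scaling dimensions with energy gaps on a sphere [11]. Quantize model (1.2) on $S^2$, keeping spherical harmonics up to a cutoff. The Hamiltonian is a Schrödinger operator in finitely many variables $q_n$, with a positive, invariant ground state $\Psi_0$. We assume that its low-lying gaps at criticality, in suitable units, tend to the scaling dimensions as the cutoff is removed. The identities of this subsection hold at every cutoff.

Write states as $F\Psi_0$, and let $\langle\cdot\rangle$ denote the average with weight $\Psi_0^2$. The excitation energy acts on $F$ as $-L$, where $L=\nabla^2+2\nabla\ln\Psi_0\cdot\nabla$. If $F$ belongs to a representation $R$ with lowest gap $\Delta_R$, then

$$
\langle|\nabla F|^2\rangle\ge\Delta_R\langle|F|^2\rangle .\tag{3.1}
$$

Let the $4\times3$ matrix $f(q)$ describe the multiplet created by $\phi$. It satisfies $Lf=-\Delta_\phi f$, with $\Delta_\phi=(1+\eta)/2$. For any polynomial $\Theta$, the identity $\langle L\Theta(f)\rangle=0$ and the chain rule give

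$$
\Big\langle\sum_v\Theta''(f)[v,v]\Big\rangle=\Delta_\phi\langle f\cdot\Theta'(f)\rangle .\tag{3.2}
$$

The sum runs over the matrices $v=\partial f/\partial q_n$. We shall use products of eigenfunctions as trial states. This idea comes from spectral geometry [12], and the sum rules below are of the type found there by Bonifacio and Hinterbichler [13].

Normalize $\langle|f|^4\rangle=1$, where $|f|^2={\rm tr}f^Tf$. Define $p=\langle{\rm tr}(f^Tf)^2\rangle$, so that $1/3\le p\le1$. With a sum over $v$ understood, set

$$
\begin{gathered}
K_1=\langle|f|^2|v|^2\rangle,\qquad K_2=\langle({\rm tr}f^Tv)^2\rangle,\qquad K_3=\langle|f^Tv|^2\rangle,\\
K_4=\langle|fv^T|^2\rangle,\qquad K_5=\langle{\rm tr}(f^Tv)^2\rangle .
\end{gathered}
$$

The choices $\Theta=|f|^4$ and $\Theta={\rm tr}(f^Tf)^2$ in (3.2) give

$$
K_1+2K_2=\Delta_\phi,\qquad K_3+K_4+K_5=p\,\Delta_\phi .\tag{3.3}
$$

Now decompose $f_{ai}f_{bj}$ into its five orthogonal components $F_R$. The SS, TS, and ST components are represented isometrically by

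$$
\frac{|f|^2}{\sqrt{12}},\qquad\frac1{\sqrt3}\Big(ff^T-\frac{|f|^2}{4}\mathbb 1\Big),\qquad\frac12\Big(f^Tf-\frac{|f|^2}{3}\mathbb 1\Big).
$$

The AA component is $(f_{ai}f_{bj}-f_{bi}f_{aj})/2$, and TT is the remainder. The norms $m_R=\langle|F_R|^2\rangle$ add up to 1. The energies $E_R=\langle|\nabla F_R|^2\rangle$ add up to $2K_1+2K_2$. Direct evaluation gives:

| $R$ | $12\,m_R$ | $E_R$ |
|---|---|---|
| SS | $1$ | $K_2/3$ |
| TS | $4p-1$ | $(2K_4+2K_5-K_2)/3$ |
| ST | $3p-1$ | $(K_3+K_5)/2-K_2/3$ |
| AA | $6(1-p)$ | $K_1+K_2-K_3-K_4$ |
| TT | $7-p$ | remainder |

Using (3.3), we can eliminate every $K_i$ except $K_2$ from two combinations:

$$
\begin{aligned}
E_{TS}+E_{ST}+E_{TT}+E_{AA}&=2\Delta_\phi-\tfrac73K_2,\\
5E_{TS}+6E_{ST}+2E_{TT}&=2(1+2p)\Delta_\phi-5K_2 .
\end{aligned}\tag{3.4}
$$

In the free theory $\Delta_\phi=1/2$, $p=4/7$, $K_2=1/28$, and $E_R=m_R$ in the nonsinglet channels. Both identities are then satisfied.

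### B. The bound

We insert $K_2\ge0$ and $E_R\ge\Delta_Rm_R$ in (3.4), and remove the cutoff along a sequence on which $p$ converges. The inequalities (2.4) and the unitarity bound $\Delta_{ST}\ge1/2$ then give

$$
\begin{aligned}
(12-3p)\Delta_{TS}+\tfrac12(3p-1)&\le24\Delta_\phi,\\
(3+6p)\Delta_{TS}+3p-1&\le8(1+2p)\Delta_\phi .
\end{aligned}
$$

Equivalently,

$$
\Delta_{TS}\le\frac12+\frac{24\Delta_\phi-11/2}{12-3p},\qquad
\Delta_{TS}\le\frac83\Delta_\phi-\frac{3p-1}{3+6p}.\tag{3.5}
$$

The first bound increases with $p$ and the second decreases. Using the first for $p\le4/5$ and the second for $p\ge4/5$, we obtain

$$
\Delta_{TS}\le\max\Big(\frac52\Delta_\phi-\frac7{96},\ \frac83\Delta_\phi-\frac7{39}\Big).\tag{3.6}
$$

For $\Delta_\phi\le5/8$ the first entry is the larger, which proves (1.5). The bound is $1.365$ at $\eta=0.15$ and $143/96$ at $\eta=1/4$. The estimates of Ref. [4] satisfy it.

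### C. Coupling to strain

The strain $\varepsilon=\varepsilon_{xx}-\varepsilon_{yy}$ changes sign when the two crystal axes are interchanged, as does the nematic operator. Symmetry therefore allows the terms

$$
\frac{C_s}{2}\varepsilon^2+\gamma\,\varepsilon\,(|\Phi_1|^2-|\Phi_2|^2).\tag{3.7}
$$

Acoustic phonons have linear dispersion, so $\varepsilon$ has dimension $3/2$. For $\eta\le1/4$ the RG dimension of $\gamma$ is thus

$$
y_\gamma=\frac32-\Delta_{TS}\ge\frac{31}{96}-\frac{5\eta}{4}>0 .\tag{3.8}
$$

The instability is already visible for uniform strain. The effective shear modulus is $C_s-\gamma^2\chi$, where the nematic susceptibility behaves as $\chi\sim(r-r_c)^{-\nu(3-2\Delta_{TS})}$. By (1.5), $\chi$ diverges. For any $\gamma\ne0$ the modulus would therefore vanish before $r_c$ is reached.

The tetragonal paramagnet must then end either at a first-order transition or at a separate nematic transition. In the second case $\Phi_1$ and $\Phi_2$ are no longer degenerate when magnetic order sets in. Neither case gives O(4)⊗O(3) criticality.

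The elastic mechanism itself is well known [14,15]. What (1.5) adds is that it necessarily operates at this FP, given only the value of $\eta$.

## IV. STABILITY ON A RIGID LATTICE

### A. Collinear fixed points of the local potential

We now set $\gamma=0$. In the LPA, the Polchinski equation [16] for the potential $V(X)$ of a $4\times3$ matrix $X$ is

$$
\partial_\ell V=\nabla^2V-|\nabla V|^2+3V-\tfrac12X\cdot\nabla V .\tag{4.1}
$$

It is equivalent to the LPA of the effective-action flow with the optimized regulator [17].

Let $V$ be a smooth O(4)⊗O(3)-invariant FP that is bounded below and has polynomially bounded derivatives. Perturbations evolve with $L+3$, where now

$$
L=\nabla^2-\big(2\nabla V+\tfrac12X\big)\cdot\nabla .
$$

This operator has the same form as in Sec. III A, with weight $\exp(-2V-|X|^2/4)$. Its spectrum is discrete, since $-L$ is unitarily equivalent to $-\nabla^2+3V+|X|^2/16$ plus a constant. An eigenvalue of $-L$ below 3 corresponds to a relevant perturbation.

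Differentiating the FP equation gives $L\nabla V=-\frac52\nabla V$. Since $LX=-2\nabla V-X/2$, the matrix

$$
f=X-\nabla V\qquad\text{satisfies}\qquad Lf=-\tfrac12f .\tag{4.2}
$$

Thus (3.2) holds with $\Delta_\phi=1/2$. We exclude $f\equiv0$, which is the high-temperature FP.

By symmetry we may take $X$ diagonal, with entries $x_1>x_2>x_3>0$ outside a set of measure zero. Then $f$ is also diagonal, with entries $y_i=k_ix_i$, where $k_i=1-2\,\partial V/\partial(x_i^2)$. We call the FP *collinear* if, for all such $X$,

$$
k_1\ge k_2\ge k_3\ge0 .\tag{4.3}
$$

The last inequality is the usual positivity of the regulated propagator. The first two say that, at fixed $|X|$, the potential does not increase as $X$ moves toward rank one. For the quartic potential (1.2) they reduce to $g_2\le0$. Their behavior under the flow is discussed in App. B.

### B. Variational bound

Let $Z=(Z_1,\dots,Z_{25})$ be the spin-4 harmonics on $S^3$, normalized so that $|Z|^2=1$. Their Laplace eigenvalue is 24, so that $|dZ(s)|^2=8|ds|^2$. For $t\in\mathbb R^3$ we take the trial multiplet

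$$
F_t=|f|\,|ft|^3\,Z\Big(\frac{ft}{|ft|}\Big).\tag{4.4}
$$

It has O(4) spin 4 for every $t$.

Let an overbar denote the average over a standard Gaussian vector $t$. Then $\Theta=\overline{|F_t|^2}=|f|^2\,\overline{|ft|^6}$ is a homogeneous polynomial of degree 8 in $f$. Define the quadratic form

$$
Q(v)=\tfrac34\Theta''[v,v]-\overline{|dF_t[v]|^2},\tag{4.5}
$$

where the derivatives are taken with respect to $f$. In App. A we prove that (4.3) implies

$$
\sum_vQ(v)>0\qquad\text{wherever }f\ne0,\tag{4.6}
$$

with $v$ running over the twelve matrices $\partial f/\partial X_{ai}$. Averaging (4.6) and using (3.2), we find

$$
\overline{\langle|\nabla F_t|^2\rangle}<\frac34\cdot\frac12\cdot8\,\langle\Theta\rangle=3\,\overline{\langle|F_t|^2\rangle}.\tag{4.7}
$$

By the variational principle, $-L$ has an eigenvalue below 3 in the sector of O(4) spin 4. This proves (iii).

The multiplet (4.4) contains several O(3) spins, so (4.7) bounds the leading spin-4 exponent without fixing its O(3) spin. In the exact theory that exponent is $Y_1$, by Sec. II. This is the sense in which the LPA gives $Y_1>0$. We have not rederived the ordering of Sec. II within the approximation.

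## V. CONCLUSIONS

We have studied the stability of the collinear O(4)⊗O(3) FP without using its perturbative series. If the FP exists and is conformally invariant, with $\eta$ anywhere in the range quoted in Ref. [3], its nematic susceptibility diverges. It then cannot describe the asymptotic behavior of a compressible crystal, although it could control a crossover when the elastic coupling is weak. This conclusion does not rely on the LPA.

On a rigid lattice we have shown exactly that $Y_1\ge Y_2$. In the LPA the leading spin-4 exponent is positive at every collinear FP, so the O(4) symmetry does not emerge there either.

Two questions remain open. The LPA neglects $\eta$, and we have not proved $Y_1>0$ beyond it. We have also not excluded stable FPs of lower symmetry in the full theory (1.1).

## APPENDIX A: PROOF OF EQ. (4.6)

### 1. The quadratic form

Since $Q$ is homogeneous in $f$, we may set $|f|=1$ when evaluating it. Write $\rho_i=y_i^2$, so that $\rho_1\ge\rho_2\ge\rho_3$ and $\sum_i\rho_i=1$. Let $p_n=\sum_i\rho_i^n$. The Cauchy–Schwarz inequality gives $p_2\ge1/3$ and $p_3\ge p_2^2$. Also $p_3\le p_2$.

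Set $u=|ft|^2=\sum_i\rho_it_i^2$, $\dot u=2(ft)\cdot(vt)$, and $\sigma={\rm tr}f^Tv$. Then

$$
\begin{aligned}
|dF_t[v]|^2&=\sigma^2u^3+3\sigma u^2\dot u+\tfrac14u\dot u^2+8u^2|vt|^2,\\
(|f|^2u^3)''[v,v]&=2|v|^2u^3+12\sigma u^2\dot u+6u\dot u^2+6u^2|vt|^2 .
\end{aligned}
$$

It follows that

$$
Q(v)=\big(\tfrac32|v|^2-\sigma^2\big)\overline{u^3}+6\sigma\,\overline{u^2\dot u}+\tfrac{17}4\,\overline{u\dot u^2}-\tfrac72\,\overline{u^2|vt|^2}.\tag{A1}
$$

With $h_i=\rho_i+2\rho_i^2$ and $i\ne j$, the Gaussian moments we need are

$$
\begin{gathered}
\overline{u^3}=1+6p_2+8p_3,\qquad\overline{u^2t_i^2}=1+2p_2+4h_i,\\
\overline{ut_i^2t_j^2}=1+2\rho_i+2\rho_j,\qquad\overline{ut_i^4}=3+12\rho_i .
\end{gathered}
$$

We also define

$$
\beta=2p_2+12p_3-2\ge2(3p_2-1)(2p_2+1)\ge0 .\tag{A2}
$$

The sum in (4.6) equals ${\rm tr}(A^2Q)$, where $A=\partial f/\partial X=1-V''$ is symmetric. Let $e_{ai}$ be the matrix units. Covariance of $f$ under infinitesimal O(4) and O(3) rotations fixes nine eigenvectors of $A$:

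- $e_{4i}$, with eigenvalue $k_i$;
- $(e_{ij}\pm e_{ji})/\sqrt2$ for $i<j$, with eigenvalue

$$
A^\pm_{ij}=\frac{y_i\mp y_j}{x_i\mp x_j}=k_i\pm\frac{x_j(k_i-k_j)}{x_i\mp x_j}.
$$

The remaining block of $A$ acts on the diagonal matrices. By (4.3),

$$
A^+_{ij}\ge A^-_{ij}\ge0,\qquad A^+_{ij}+A^-_{ij}\ge2k_i .\tag{A3}
$$

### 2. Off-diagonal directions

On the nine eigenvectors $\sigma=0$, and (A1) gives

$$
\begin{aligned}
Q_i&\equiv Q(e_{4i})=\beta-14h_i,\\
Q^\pm_{ij}&=\tfrac12(Q_i+Q_j)+\tfrac{17}2(y_i\pm y_j)^2(1+2\rho_i+2\rho_j).
\end{aligned}
$$

Thus $Q^+_{ij}\ge Q^-_{ij}$, and

$$
P_{ij}\equiv Q^+_{ij}+Q^-_{ij}=2\beta+3(h_i+h_j)+68\rho_i\rho_j\ge0 .
$$

Together with (A3), these relations give

$$
(A^+_{ij})^2Q^+_{ij}+(A^-_{ij})^2Q^-_{ij}\ge\tfrac12\big[(A^+_{ij})^2+(A^-_{ij})^2\big]P_{ij}\ge k_i^2P_{ij}.
$$

The nine directions therefore contribute at least

$$
(k_1^2-k_2^2)S_1+(k_2^2-k_3^2)S_2+k_3^2S_3,\tag{A4}
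$$

where $S_1=Q_1+P_{12}+P_{13}$, $S_2=S_1+Q_2+P_{23}$, and $S_3=S_2+Q_3$.

We compare each $S_n$ with

$$
S_0=5\beta-8\sum_ih_i+68\sum_{i<j}\rho_i\rho_j=5\beta+26-50p_2 .
$$

By (A2), $S_0\ge60(p_2-\frac13)^2+\frac{28}3$. The differences are

$$
S_1-S_0=11(h_2+h_3)-68\rho_2\rho_3,\qquad S_2-S_0=3\beta+14h_3,\qquad S_3-S_0=4\beta .
$$

The last two are clearly nonnegative. So is the first, because $\rho_2+\rho_3\ge4\rho_2\rho_3$ and $2(\rho_2^2+\rho_3^2)\ge4\rho_2\rho_3$ imply $h_2+h_3\ge8\rho_2\rho_3$.

Hence (A4) is at least $28k_1^2/3$, which is positive when $f\ne0$.

### 3. Diagonal directions

It remains to show that $Q\ge0$ on matrices $v={\rm diag}(v_1,v_2,v_3)$. For these, $\sigma=\sum_iy_iv_i$ and $\dot u=2\sum_iy_iv_it_i^2$. Equation (A1) becomes

$$
Q=m\sigma^2+\sum_i\big(b_iv_i^2+\sigma\lambda_iy_iv_i\big),\tag{A5}
$$

with

$$
m=68+18p_2-8p_3,\qquad b_i=\beta+20\rho_i+108\rho_i^2,\qquad\lambda_i=96\rho_i^2+116\rho_i-40 .
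$$

We have $m\ge68+10p_2>71$. Each $b_i$ is positive, since $\rho_i=0$ implies $p_2\ge1/2$ and so $\beta>0$. Completing the squares,

$$
Q\ge\sigma^2\Big(m-\frac14\sum_iD_i\Big),\qquad D_i=\frac{\rho_i\lambda_i^2}{b_i}\le\frac{\lambda_i^2}{20+108\rho_i}.\tag{A6}
$$

It is enough to show that $\sum_iD_i<284$. For $\rho\ge1/3$, both $\lambda$ and $\lambda/(20+108\rho)$ are positive and increasing. The upper bound on $D_1$ in (A6) therefore increases with $\rho_1$.

**(a) $\rho_1\le4/5$.** Here $D_1\le(114.24)^2/106.4<123$. For $i=2,3$ we have $\rho_i\le1/2$. If $\lambda_i\le0$, then $D_i\le40^2/20=80$. If $\lambda_i>0$, then $\rho_i>1/4$ and $D_i\le42^2/47<80$. The sum is below 283.

**(b) $\rho_1>4/5$.** Here $D_1\le172^2/128<231.2$. Since $p_2>0.64$, Eq. (A2) gives $\beta>4$. For $i=2,3$ we have $|\lambda_i|\le40$ and $b_i\ge(20+2\sqrt{108\beta})\rho_i\ge61\rho_i$. Thus $D_i<26.3$, and the sum is below 284.

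The diagonal block therefore contributes a nonnegative amount to ${\rm tr}(A^2Q)$. This completes the proof of (4.6).

## APPENDIX B: THE COLLINEAR CONDITION ALONG THE FLOW

This appendix motivates definition (4.3). It is not used in the proofs.

Let $s_i=x_i^2$ and $V_i=\partial V/\partial s_i$. On invariant functions,

$$
\nabla^2V=4\sum_i(s_iV_{ii}+V_i)+4\sum_{i<j}\frac{s_iV_i-s_jV_j}{s_i-s_j},\qquad|\nabla V|^2=4\sum_is_iV_i^2 .
$$

The ordering in (4.3) states that $\delta=V_2-V_1$ and $\delta'=V_3-V_2$ are nonnegative for $s_1>s_2>s_3$. Differentiating (4.1) gives

$$
\begin{aligned}
\partial_\ell\delta&=\mathcal D\delta+4s_3\big[(s_2-s_3)^{-2}-(s_1-s_3)^{-2}\big]\delta',\\
\partial_\ell\delta'&=\mathcal D'\delta'+4s_1\big[(s_1-s_2)^{-2}-(s_1-s_3)^{-2}\big]\delta .
\end{aligned}\tag{B1}
$$

Here $\mathcal D$ and $\mathcal D'$ are linear operators with $V$-dependent coefficients and principal part $4\sum_is_i\,\partial^2/\partial s_i^2$.

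There are no source terms, and both cross couplings are nonnegative. This is the structure for which the parabolic maximum principle preserves signs. Condition (4.3) is thus the counterpart, for a general potential, of the invariant half-plane $g_2\le0$ of the quartic theory.
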